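\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}

\title{Singularities of irreducible symplectic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on an irreducible symplectic orbifold of dimension $2n$, a nontrivial element of a local group whose fixed space has dimension greater than $n$ is an involution. Likewise, a nontrivial automorphism of an irreducible symplectic manifold that fixes pointwise a subvariety of more than half the dimension is an involution. No assumption is made on the deformation type or on the second Betti number. As a consequence, in dimension at least four the only ADE singularities that occur are $A_1$ and $A_2$, and $A_2$ occurs only in dimension four. We also determine the projective simple symplectic surfaces whose Hilbert scheme of two points is an orbifold.
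\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Campana \cite{Cam}, a compact K\"ahler orbifold with trivial first Chern class has a finite quasi-\'etale cover that is a product of a torus, of irreducible Calabi--Yau orbifolds and of irreducible symplectic orbifolds. Here an orbifold is a normal complex space with quotient singularities. Near a point $x$ it has the form $V_x/G_x$, where the \emph{local group} $G_x\subset GL(V_x)$ is finite and acts freely in codimension one.

\begin{defn}
Let $X$ be a compact K\"ahler orbifold with a holomorphic symplectic form $\sigma$ on its smooth locus $X^s$.
\begin{enumerate}
\item $X$ is \textbf{primitive symplectic} if $H^1(X,\mathcal O_X)=0$ and $H^0(X^s,\Omega^2)=\C\sigma$.
\item $X$ is an \textbf{irreducible symplectic variety} if, on each finite quasi-\'etale cover, the pull-back of $\sigma$ generates the algebra of reflexive forms.
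\item $X$ is an \textbf{irreducible symplectic orbifold} if $X^s$ is simply connected and $H^0(X^s,\Omega^2)=\C\sigma$. In dimension two it is then called a \textbf{simple symplectic surface}.
\end{enumerate}
\end{defn}

Each condition implies the preceding one. The second class contains all quotients of irreducible symplectic orbifolds by finite symplectic groups, and we state our results for this class.

In dimension two the singularities are completely understood. Garbagnati, Penegini and Perego \cite{GPP}, building on work of Fujiki, Xiao and Shimada, list 5826 ADE configurations on irreducible symplectic surfaces, of which 4697 occur on simple ones. In higher dimension there are many examples (see \cite{Fuj}, \cite{Men}, \cite{BGMM}, \cite{Car}), but few general restrictions on the local groups. Fu and Menet \cite{FM} bound the number of singular points and the orders of their local groups for fourfolds with isolated singularities. For quotients of manifolds the question is about fixed loci of symplectic automorphisms, and these have been studied within the known deformation types (see for instance \cite{HM}, \cite{KMO}). In particular, Bertini, Grossi, Mauri and Mazzon \cite{BGMM} consider automorphisms of Hilbert schemes and generalized Kummer varieties induced from the underlying surface, and find that fixed loci of codimension two occur only for orders 2 and 3.

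Our main result is a restriction that holds in every dimension and every codimension. For an odd integer $k\geq3$, let $e_k\geq 2$ be the order of the subgroup of $(\Z/k\Z)^*$ generated by $2$ and $-1$. For example $e_p=p-1$ for the odd primes $p\leq13$.

\begin{thm}\label{thm:main}
Let $X$ be an irreducible symplectic variety of dimension $2n$ with quotient singularities, let $x\in X$, and let $g\in G_x$ have order at least $3$. Then
$$\dim V_x^{g}\leq n.$$
More precisely:
\begin{enumerate}
\item if $g$ has odd prime order $p$, then $\dim V_x^g\leq 4n/(e_p+2)$;
\item if $g$ has order $4$, then $\dim V_x^g\leq\dim\ker(g+1)$.
\end{enumerate}
\end{thm}

Thus, outside an analytic subset of dimension at most $n$, all local groups of $X$ are elementary abelian $2$-groups. For manifolds we obtain the following.

\begin{thm}\label{thm:aut}
Let $X$ be an irreducible symplectic manifold of dimension $2n$ and let $f\neq\mathrm{id}$ be an automorphism of $X$, of finite or infinite order. If the fixed locus of $f$ has dimension greater than $n$, then $f$ is a symplectic involution.
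\end{thm}

Involutions have to be excluded. The bound $n$ is attained for $n=2$, inequality (2) is an equality in infinitely many dimensions, and fixed loci of dimension $(2n+2)/3$ occur for order $3$: see Example \ref{ex:kummer}.

At a general point of an irreducible component of $\Sing(X)$, the orbifold $X$ is locally the product of a manifold and an isolated singularity $\C^{2c}/\Gamma$, the \emph{transversal singularity} of the component. If $c=1$ this is an ADE singularity. The next theorem shows how little of the two-dimensional picture survives in higher dimension.

\begin{thm}\label{thm:ade}
Let $X$ be a primitive symplectic variety of dimension $2n\geq4$ with quotient singularities, and let $\C^{2c}/\Gamma$ be the transversal singularity of a component of $\Sing(X)$.
\begin{enumerate}
\item If $X$ is irreducible symplectic and $c=1$, then the singularity is $A_1$ or $A_2$, and $A_2$ is possible only for $n=2$.
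\item If $c=1$ and the singularity is neither $A_1$ nor $A_2$, then $X$ has a finite quasi-\'etale cover which is a torus or a product of simple symplectic surfaces.
\item If $X$ is irreducible symplectic, $c=2$ and $n\geq3$, then $\Gamma=\Z/2\Z$, or $\Gamma=\Z/3\Z$ and $n\leq4$, or $\Gamma=\Z/5\Z$ and $n=3$.
\end{enumerate}
\end{thm}

Finally, we apply this to the fourfolds considered in \cite{GPP}.

\begin{thm}\label{thm:hilb}
Let $S$ be a projective simple symplectic surface. Then $\Hilb^2(S)$ has quotient singularities if and only if every singular point of $S$ is of type $A_1$ or $A_2$. In this case it is an irreducible symplectic orbifold.
\end{thm}

\begin{remark}
It is stated in \cite[Section 7]{GPP} that $\Hilb^2(S)$ always has quotient singularities. Theorem \ref{thm:hilb} shows that this needs a restriction on $S$. The excluded types are those for which Yamagishi \cite{Yam} finds zero-dimensional symplectic leaves, modelled on Slodowy slices. See also Remark \ref{rem:b2}.
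\end{remark}

The proof of Theorem \ref{thm:main} uses the Ricci-flat metric along the fixed locus $Z$ of $g$. Its starting point is the Jacobi identity for the curvature, due to Rozansky and Witten \cite{RW} and Kapranov \cite{Kap}, which we recall in Section \ref{sec:curv}. In Section \ref{sec:rank} we deduce that a semidefinite form built from the curvature of the normal bundle of $Z$ is cohomologous to a form of small rank, and therefore has small rank at every point. In Section \ref{sec:kernel} we show that its kernel is parallel, by an $L^2$ argument on the leaves of a foliation. In Section \ref{sec:proof} we show that a nonzero kernel would make the holonomy of $X$ reducible. Theorems \ref{thm:ade} and \ref{thm:hilb} are proved in Sections \ref{sec:ade} and \ref{sec:hilb}.

\section{The curvature of a hyperk\"ahler orbifold}\label{sec:curv}

In this section we fix the notation and prove a criterion for the holonomy to be reducible. Metrics, bundles and geodesics are understood in the orbifold sense. We refer to \cite{Bes} and \cite{KN} for the standard facts on holonomy.

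\subsection{Generalities}
Let $V$ be a complex vector space of dimension $2n$, with a Hermitian product $h$ (linear in the first argument) and an antilinear isometry $j$ with $j^2=-1$. The formula $\sigma(a,jb)=h(a,b)$ defines a symplectic form, and $\Sp(V)$ denotes the compact group preserving these data. A complex subspace is \emph{quaternionic} if it is $j$-invariant. Its orthogonal complements for $h$ and for $\sigma$ then agree.

Let $M$ be a connected hyperk\"ahler orbifold of complex dimension $2n$, not necessarily compact. Its metric is real analytic. The bundle $F$ of frames $V\to T^{1,0}M$ compatible with $h$ and $j$ is a manifold on which $\Sp(V)$ acts, and the stabilizers are the local groups. We regard tensors on $M$ as equivariant functions on $F$.

For $a\in V$, let $\nabla'_a$ be the horizontal vector field on $F$ corresponding to the $(1,0)$-vector $a$, and let $\nabla''_a:=\overline{\nabla'_{ja}}$. Both depend $\C$-linearly on $a$. As the metric is K\"ahler,
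$$[\nabla'_a,\nabla'_b]=[\nabla''_a,\nabla''_b]=0,$$
while $[\nabla'_a,\nabla''_b]$ is the vertical field that acts on tensors by the curvature endomorphism $\Omega_{ab}:=R(a,\overline{jb})$. Put $\Omega(a,b,c,d):=\sigma(\Omega_{ab}c,d)$. Since $\Omega_{ab}$ preserves $\sigma$ infinitesimally, the Bianchi identities say that $\Omega$ is symmetric in its four arguments, and that $\nabla'_e\Omega(a,b,c,d)$ and $\nabla''_e\Omega(a,b,c,d)$ are symmetric in all five. Since $j$ is parallel,
\begin{equation}\label{eq:real}
j\,\Omega_{ab}=\Omega_{ja,jb}\,j.
\end{equation}
The symmetry $\Omega_{ab}=\Omega_{ba}$ gives two expressions for the operator
$$\square_{ab}:=\nabla'_a\nabla''_b-\nabla'_b\nabla''_a=\nabla''_b\nabla'_a-\nabla''_a\nabla'_b .$$
The following is the Jacobi identity of \cite{RW} and \cite{Kap}, in the form we need.

\begin{lem}\label{lem:jacobi}
For $a,b,w\in V$ we have $\square_{ab}\,\Omega(w,w,w,w)=6\,\sigma(\Omega_{ww}a,\Omega_{ww}b)$.
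\end{lem}

\begin{proof}
By the Bianchi identity and the commutation rule,
\begin{align*}
\nabla'_a\nabla''_b\,\Omega(w,w,w,w)&=\nabla'_a\nabla''_w\,\Omega(b,w,w,w)\\
&=\nabla''_w\nabla'_a\,\Omega(b,w,w,w)-\Omega(\Omega_{aw}b,w,w,w)-3\,\Omega(b,\Omega_{aw}w,w,w).
\end{align*}
The first two terms are symmetric in $a$ and $b$. The third equals $3\sigma(\Omega_{ww}a,\Omega_{ww}b)$, because $\Omega_{aw}w=\Omega_{ww}a$.
\end{proof}

\subsection{Twisted sectors}\label{subsec:sector}
Let $g\in\Sp(V)$ fix a frame $p_0\in F$. We write $V_\zeta$ for the $\zeta$-eigenspace of $g$ and $m(\zeta)$ for its dimension, so that $jV_\zeta=V_{\zeta^{-1}}$. The quotient of the component of $F^g$ through $p_0$ by the centralizer of $g$ is the \emph{twisted sector} $Z=Z_g$. It is a connected, possibly ineffective, hyperk\"ahler orbifold whose charts are the fixed loci of $g$ in the charts of $M$. It has a finite totally geodesic map to $M$, and its tangent bundle is associated with $V_1$.

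\emph{We always assume that $Z$ is compact}, which is automatic if $M$ is compact.

Let $H$ be the holonomy group of $TM|_Z$ at $p_0$, and let $H^0$ be the restricted holonomy group. Let $\cP=\cP_g\subset F^g$ be the closure of the holonomy bundle through $p_0$. It is a reduction of the structure group to the closure of $H$, and is a compact connected real analytic manifold. For $u\in V_1$ the fields $\nabla'_u$ and $\nabla''_u$ are tangent to $\cP$. At every point of $\cP$:
\begin{itemize}
\item $\Omega_{ab}c\in V_{\alpha\beta\gamma}$ if $a\in V_\alpha$, $b\in V_\beta$, $c\in V_\gamma$, because $\Omega$ is $g$-invariant;
\item $\Omega_{uu'}\in\mathrm{Lie}(H^0)\otimes\C$ if $u,u'\in V_1$.
\end{itemize}
We write $\phi\equiv0$ if a function $\phi$ vanishes identically on $\cP$.

The volume of $Z$ and the Haar measure give a probability measure on $\cP$, which the horizontal flows preserve. Hence for $u\in V_1$ the integrals of $\nabla'_u\phi$ and $\nabla''_u\phi$ vanish, and the formal adjoint of $\nabla'_u$ is $\nabla''_{ju}$. The two expressions for $\square_{u,ju}$ become
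\begin{equation}\label{eq:laplace}
\square_{u,ju}=(\nabla''_u)^*\nabla''_u+(\nabla''_{ju})^*\nabla''_{ju}=(\nabla'_u)^*\nabla'_u+(\nabla'_{ju})^*\nabla'_{ju}.
\end{equation}

Choose a basis $(u_i)$ of $V_1$, with dual basis $(u^i)$, and consider the operator
$$\delta:=\sum_i u^i\wedge\nabla''_{u_i}\qquad\text{on } C^\infty(\cP)\otimes\Lambda^\bullet V_1^* .$$
It is an odd derivation, $\delta^2=0$, and $\delta$-exact elements have integral zero. Equivariant elements are the $(0,q)$-forms on $Z$, through $u\mapsto\overline{ju}$, and on them $\delta=\bar\partial$. By the Bianchi identity,
\begin{equation}\label{eq:closed}
\text{the $1$-form } u\mapsto\Omega(u,a,b,c)\text{ is $\delta$-closed for all }a,b,c\in V.
\end{equation}

\subsection{A splitting criterion}

\begin{prop}\label{prop:split}
Let $D\subset V_1$ be a quaternionic subspace, and let $D^\perp$ be its orthogonal complement in $V$. If $\Omega(D,D^\perp,V,V)\equiv0$, then the restricted holonomy group of $M$ at $p_0$ preserves $D$.
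\end{prop}

\begin{proof}
Call a multilinear form on $V$ \emph{split} if it vanishes whenever one argument lies in $D$ and another in $D^\perp$. A \emph{derivative of order $k$} is one of the $(k+4)$-linear forms
$$\nabla^{(1)}_{b_1}\cdots\nabla^{(k)}_{b_k}\,\Omega(a_1,\dots,a_4),\qquad \nabla^{(i)}\in\{\nabla',\nabla''\}.$$
Interchanging two adjacent vector fields changes this form by a sum of \emph{quadratic terms}: contractions, along one pair of indices, of two derivatives of total order $k-2$. The Bianchi identity interchanges $b_k$ with any $a_i$. So a derivative of order $k$ is symmetric in its $k+4$ arguments up to quadratic terms. A contraction of two split forms along one pair of indices is again split.

We claim that all derivatives are split at the points of $\cP$. For order $0$ this is the hypothesis. Assume it for orders at most $k$. By the symmetry just explained, to prove it for order $k+1$ it is enough to show that
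$$\nabla'_u\phi\equiv\nabla''_u\phi\equiv0\qquad(u\in D)$$
for $\phi=T(a_1,\dots,a_{k+4})$, where $T$ is a derivative of order $k$ and $a_1\in D^\perp$. Now $\square_{u,ju}\phi$ is the antisymmetrization of a derivative of order $k+2$ in two of its arguments. It is therefore a sum of quadratic terms of total order $k$. These are split, and their arguments include $u\in D$ and $a_1\in D^\perp$. Hence $\square_{u,ju}\phi\equiv0$. Multiplying by $\bar\phi$, integrating over $\cP$ and using \eqref{eq:laplace} proves the claim.

The holonomy algebra of an analytic connection is spanned by the values of the curvature and of its covariant derivatives at one point \cite[Chapter II, Section 10]{KN}. By the claim, all of them preserve $D$.
\end{proof}

\section{The rank of the normal curvature}\label{sec:rank}

We keep the notation of Section \ref{subsec:sector}, and we integrate the Jacobi identity and its exterior powers over $\cP$.

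\begin{lem}\label{lem:integral}
For $u\in V_1$ and $v,y\in V$, put $N_u(v,y):=\int_{\cP}\big(|\Omega_{vy}u|^2+|\Omega_{vy}ju|^2\big)$. Then
\begin{equation}\label{eq:polar}
N_u(v,y)-N_u(v,jy)=2\,\mathrm{Re}\int_{\cP}h(\Omega_{v,jv}u,\Omega_{y,jy}u).
\end{equation}
In particular,
\begin{equation}\label{eq:diag}
N_u(v,v)=4\int_{\cP}|\Omega_{v,jv}u|^2 .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:jacobi} and \eqref{eq:real}, for every $w\in V$,
$$0=\int_{\cP}\sigma(\Omega_{ww}u,\Omega_{ww}ju)=\int_{\cP}h(\Omega_{ww}u,\Omega_{jw,jw}u).$$
Take $w=z_1v+z_2jv+z_3y+z_4jy$. The coefficient of $z_1z_2z_3z_4$ in the last integrand is four times
$$|\Omega_{vy}u|^2+|\Omega_{jv,jy}u|^2-|\Omega_{v,jy}u|^2-|\Omega_{jv,y}u|^2-2\,\mathrm{Re}\,h(\Omega_{v,jv}u,\Omega_{y,jy}u).$$
By \eqref{eq:real} we have $|\Omega_{jv,jy}u|=|\Omega_{vy}ju|$ and $|\Omega_{jv,y}u|=|\Omega_{v,jy}ju|$, which gives \eqref{eq:polar}. Setting $y=v$ gives \eqref{eq:diag}.
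\end{proof}

Fix a root of unity $\zeta\neq\pm1$, and put
$$d(\zeta):=\dim\big(V_{\zeta^2}+V_{\zeta^{-2}}\big).$$
This number is even, as the subspace is quaternionic. For $v\in V_\zeta$ and $p\in\cP$ define
$$A_v(p):=\Omega_{v,jv}(p)|_{V_1}\in\mathrm{End}(V_1).$$
Since $\sigma(A_vu,t)=h(\Omega_{ut}v,v)$, the operator $A_v$ is the curvature of the $\zeta$-eigenbundle evaluated on $v$. By \eqref{eq:real} it anticommutes with $j$. As it also preserves $\sigma$ infinitesimally, it is Hermitian. Writing $\dim V_1=2m$, there is therefore a unitary basis $e_1,je_1,\dots,e_m,je_m$ of $V_1$ in which $A_v(p)$ is diagonal, with real eigenvalues $\lambda_1,-\lambda_1,\dots,\lambda_m,-\lambda_m$.

\begin{prop}\label{prop:rank}
For all $v\in V_\zeta$ and $p\in\cP$, the rank of $A_v(p)$ is at most $d(\zeta)$.
\end{prop}

\begin{proof}
We may assume that $l:=d(\zeta)/2+1\leq m$. Let $w=v+jv$. For $u\in V_1$,
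$$\Omega_{ww}u=2A_vu+Lu,\qquad Lu:=\Omega_{vv}u+\Omega_{jv,jv}u\in V_{\zeta^2}+V_{\zeta^{-2}} .$$
The subspaces $V_1$ and $V_{\zeta^2}+V_{\zeta^{-2}}$ are orthogonal, since $\zeta^2\neq1$. Consider the $2$-forms
$$Q_1(u,u'):=4\sigma(A_vu,A_vu'),\qquad Q_2(u,u'):=\sigma(Lu,Lu').$$
Each is a sum of products of the $1$-forms \eqref{eq:closed}, so each is $\delta$-closed. By Lemma \ref{lem:jacobi}, $Q_1+Q_2$ is $\delta$ of the $1$-form $u\mapsto-\frac16\nabla'_u\Omega(w,w,w,w)$. It follows that $Q_1^l-(-Q_2)^l$ is $\delta$-exact. At every point $Q_2$ is pulled back from a space of dimension $d(\zeta)<2l$, so $Q_2^l=0$. Hence
$$\int_{\cP}Q_1^l\wedge\sigma^{m-l}=0\quad\text{in }\Lambda^{2m}V_1^* .$$
In a basis as above we have $\sigma|_{V_1}=\sum\theta_i$ and $Q_1=-4\sum\lambda_i^2\theta_i$, where $\theta_i$ is dual to $e_i\wedge je_i$. So the integrand is a nonzero constant times $s_l(\lambda_1^2,\dots,\lambda_m^2)\,\sigma^m$, where $s_l$ is the $l$-th elementary symmetric polynomial. This function is continuous and nonnegative, hence it vanishes on $\cP$. Thus at most $l-1$ of the $\lambda_i$ are nonzero.
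\end{proof}

\section{The kernel of the normal curvature}\label{sec:kernel}

The kernel of $A_v(p)$ depends a priori on $p$ and on $v$. The aim of this section is to remove both dependences. We define
$$D_\zeta:=\{u\in V_1\mid A_vu\equiv0\text{ for all }v\in V_\zeta\}.$$
This is an $H$-invariant quaternionic subspace. We have $D_{\zeta^{-1}}=D_\zeta$ because $A_{jv}=-A_v$, and $D_\zeta=V_1$ if $V_\zeta=0$.

Assume that $V_\zeta\neq0$, and let $2r$ be the maximum of the rank of $A_v(p)$ over all $p\in\cP$ and $v\in V_\zeta$. We will prove that $D_\zeta$ has codimension $2r$ in $V_1$. This is clear if $r=0$ or $r=m$, so in the proofs we assume $0<r<m$.

\subsection{Independence of the point}

\begin{prop}\label{prop:parallel}
If $A_v(p_1)$ has rank $2r$ and $D:=\ker A_v(p_1)$, then $A_v|_D\equiv0$. Moreover $\Omega(D,D,D,D^\perp\cap V_1)\equiv0$.
\end{prop}

Steps 1 and 2 of the proof follow the classical theory of nullity foliations (compare \cite{Fer}). Step 3 uses the fact that the eigenvalues of $A_v$ come in pairs.

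\begin{proof}
Let $W$ be the $\zeta$-eigenbundle on $Z$, and let $\pi:\mathbb P(W)\to Z$ be the compact orbifold of lines in $W$. Let $E:=\pi^*T^{1,0}Z$, with the pulled-back connection. We identify vectors of $E$ with their horizontal lifts to $\mathbb P(W)$. The formula
$$B(t,t'):=\Omega(t,t',y,jy)/|y|^2\qquad\text{at the point }[y]\in\mathbb P(W)$$
defines a symmetric bilinear form on $E$, corresponding to $A_y/|y|^2$. By the Bianchi identity, $(\nabla_tB)(t',t'')$ is symmetric in $t,t',t''\in E$. Let $U\subset\mathbb P(W)$ be the open set on which $B$ has rank $2r$. On $U$ put $\cD:=\ker B$ and $\cN:=E/\cD$.

Let $\Theta$ be the curvature form of the tautological line bundle, a closed $2$-form. The vertical and horizontal spaces are $\Theta$-orthogonal. On the vertical space $\Theta$ is a nonzero multiple of the Fubini--Study form, and on the horizontal space $\Theta(t,\overline{jt'})=B(t,t')$. So $U$ is the set where $\Theta$ has maximal rank, and there $\ker\Theta$ is the real distribution underlying $\cD$. Since $\Theta$ is closed, this distribution is tangent to a foliation of $U$.

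\textbf{Step 1}. \emph{The leaves are complete, and their images in $Z$ are totally geodesic.} For local sections $u,u'$ of $\cD$ and $t\in E$ we have
$$B(\nabla_{u'}u,t)=-(\nabla_{u'}B)(u,t)=-(\nabla_tB)(u,u')=0 .$$
Thus $\nabla_{u'}u\in\cD$. As $\cD$ is $j$-invariant, also $\nabla_{\bar u'}u=-j\nabla_{u'}(ju)\in\cD$. So $\cD$ is parallel along the leaves, which are therefore hyperk\"ahler and immersed totally geodesically in $Z$. In particular the curvature along a leaf preserves $\cD$:
\begin{equation}\label{eq:tg}
\Omega(\cD,\cD,\cD,\cD^\perp)=0,\qquad \cD^\perp\subset E .
\end{equation}

Let $q\in U$, and let $x$ be a real vector field near $q$ tangent to the leaves. For $q'$ near $q$ and $s\in\mathbb R$, let $\Phi_s(q')$ be the horizontal lift of the geodesic of $Z$ with initial velocity $\pi_*x(q')$. As long as these curves stay in $U$ they are geodesics of the leaves, and Cartan's formula gives $\Phi_s^*\Theta=\Theta$. If $\Phi_s(q)\in U$ for $0\leq s<s_0$, then by continuity $\Phi_{s_0}^*\Theta=\Theta$ at $q$. So $\Theta$ has maximal rank at $\Phi_{s_0}(q)$, and this point lies in $U$. Hence the leaves are complete.

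\textbf{Step 2}. \emph{A differential equation along the leaves.} For a section $u$ of $\cD$, put $C_ut:=\nabla_tu \bmod\cD$. This is tensorial in $u$, and by Step 1 it defines $C_u\in\mathrm{End}(\cN)$. We regard $B$ as an isomorphism $\cN\to\cN^*$ and put $G:=B^{-1}$. Since
$$(\nabla_uB)(t,t')=(\nabla_tB)(u,t')=-B(C_ut,t'),$$
we have $\nabla_uG=C_uG$. The connection of $Z$ is torsion free and all curvatures have type $(1,1)$. Therefore, modulo $\cD$,
$$(\nabla_{u'}C)_u\,t=\nabla_{u'}\nabla_tu-\nabla_t\nabla_{u'}u-\nabla_{\nabla_{u'}t}\,u=-\nabla_{\nabla_tu'}\,u=-C_uC_{u'}t .$$
It follows that $\nabla^2_{u',u}G=-C_uC_{u'}G+C_uC_{u'}G=0$. Write $\nabla^{1,0}$ and $\nabla^{0,1}$ for the two parts of the covariant derivative along the leaves. We have shown that
\begin{equation}\label{eq:affine}
\beta:=\nabla^{1,0}G\quad\text{satisfies}\quad\nabla^{1,0}\beta=0 .
\end{equation}

\textbf{Step 3}. \emph{We have $\beta=0$.} The top nonzero power of $\Theta$ gives a transverse density that is invariant under the holonomy of the foliation. Its product with the Riemannian volume of the leaves is a measure $\mu$ on $U$, for which one can integrate by parts along the leaves. If $\pm\lambda_1,\dots,\pm\lambda_r$ are the nonzero eigenvalues of $A_y/|y|^2$, then
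$$\mu=\mathrm{const}\cdot\lambda_1^2\cdots\lambda_r^2\cdot\mathrm{vol}_{\mathbb P(W)},\qquad|G|^2=2\sum_i\lambda_i^{-2}.$$
The $\lambda_i$ are bounded and $\mathbb P(W)$ is compact, so $G\in L^2(\mu)$. All norms below are those of $L^2(\mu)$.

For $e\in\cD$ we have $R(e,\bar e)+R(je,\overline{je})=-\Omega_{e,je}+\Omega_{je,e}=0$. So the curvature of any tensor bundle built from $\cD$ and $\cN$ has trace zero with respect to the K\"ahler form of the leaves. Integration by parts then gives Bochner's identity $\|\nabla^{0,1}s\|=\|\nabla^{1,0}s\|$. It holds for bounded Borel sections $s$ with compact support in $U$ that are uniformly Lipschitz along the leaves.

Let $K\subset U$ be compact, and let $d_K$ be the distance to $K$ measured along the leaves. By Step 1, the set $\{d_K\leq\ell\}$ is the image of a compact set under the leafwise exponential map, so it is a compact subset of $U$. Put $\chi:=\max(0,1-d_K/\ell)$. By \eqref{eq:affine}, with constants $c,c'$ depending only on the dimension,
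\begin{align*}
\|\chi\beta\|^2=\langle\nabla^{1,0}G,\chi^2\beta\rangle&\leq c\,\|G\|\,\|\nabla^{0,1}(\chi^2\beta)\|\\
&=c\,\|G\|\,\|\nabla^{1,0}(\chi^2\beta)\|\leq\frac{c'}{\ell}\,\|G\|\,\|\chi\beta\| .
\end{align*}
Letting $\ell\to\infty$ gives $\beta=0$ on $K$ almost everywhere. Hence $\beta=0$ on $U$.

\textbf{Step 4}. \emph{Conclusion.} Since $\nabla_uG=C_uG$, we have $C=0$. Together with $j$-invariance, this says that $\cD$ is parallel in all horizontal directions on $U$. So the analytic function $p\mapsto A_v(p)|_D$ on $\cP$ vanishes at $p_1$ together with all its iterated derivatives along the horizontal fields. This property propagates along the flow lines of these fields, and the points that can be reached in this way are dense in $\cP$. Hence $A_v|_D\equiv0$.

On the nonempty open subset of $\cP$ where $A_v$ has rank $2r$, its kernel is now equal to $D$. There the last assertion is \eqref{eq:tg}, and it extends to $\cP$ by analyticity.
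\end{proof}

\subsection{Independence of the vector}

\begin{prop}\label{prop:codim}
The subspace $D_\zeta$ has codimension $2r\leq d(\zeta)$ in $V_1$.
\end{prop}

\begin{proof}
The inequality is Proposition \ref{prop:rank}. Take $p_1$, $v$ and $D$ as in Proposition \ref{prop:parallel}. Clearly $D_\zeta\subset D$, and we prove the opposite inclusion.

\textbf{Step 1}. \emph{$D$ is $H^0$-invariant.} By the theorems of de Rham and Berger applied to $Z$, there is an orthogonal decomposition $V_1=U_0\oplus U_1\oplus\dots\oplus U_s$ such that the image of $H^0$ in $\Sp(V_1)$ is $\prod_{i\geq1}\Sp(U_i)$. Moreover $\Omega|_{V_1}=\sum_{i\geq1}\Omega_i$, where $\Omega_i$ takes values in $\Sym^4U_i^*$ and is not identically zero on $\cP$.

Let $u\in D$ and $t\in D^\perp\cap V_1$, with components $u_i,t_i\in U_i$. As $H^0$ preserves $\cP$, Proposition \ref{prop:parallel} gives
$$\sum_{i\geq1}\Omega_i(h_iu_i,h_iu_i,h_iu_i,h_it_i)\equiv0\qquad\text{for all }h_i\in\Sp(U_i).$$
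Each $\Sym^4U_i$ is a nontrivial irreducible representation of $\Sp(U_i)$. Averaging over all factors but one shows that each summand vanishes, and irreducibility then gives $u_i^3t_i=0$. So $u_i=0$ or $t_i=0$ for all such $u$ and $t$. Hence each $U_i$ with $i\geq1$ is contained in $D$ or is orthogonal to $D$.

\textbf{Step 2}. \emph{$\Omega_{ut}v\equiv0$ for $u\in D$ and $t\in V_1$.} By \eqref{eq:diag},
$$Y:=\{y\in V_\zeta\mid A_y|_D\equiv0\}=\{y\in V_\zeta\mid\Omega_{yy}|_D\equiv0\}.$$
The second description shows that $Y$ is a complex algebraic set. It contains $v$, and it is $H^0$-invariant by Step 1.

Fix $p\in\cP$. The complex span of the $\Omega_{ut}(p)$, with $u\in D$ and $t\in V_1$, is also spanned by the curvature operators $\xi\in\mathrm{Lie}(H^0)$ of the corresponding pairs of real vectors. Such a $\xi$ is skew-Hermitian, and $h(\xi y,y)=0$ for all $y\in Y$ by the first description of $Y$. We have $\exp(z\xi)v\in Y$ for real $z$, hence for all complex $z$. So the function $s\mapsto|\exp(is\xi)v|^2$ of the real variable $s$ has derivative zero. Its second derivative at $0$ is $4|\xi v|^2$, and thus $\xi v=0$.

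\textbf{Step 3}. Steps 1 and 2 apply to every $y$ in a small ball around $v$ in $V_\zeta$, with $D(y):=\ker A_y(p_1)$ in place of $D$. Take a smooth curve $y(s)$ in this ball and a smooth curve $u(s)\in D(y(s))$. Differentiating $\Omega(u,t,y,jy)=0$ at $p_1$, for fixed $t\in V_1$, gives
$$\sigma(A_y\dot u,t)=-\Omega(u,t,y,j\dot y)-\Omega(u,t,\dot y,jy).$$
Both terms on the right vanish, by Step 2 and \eqref{eq:real}. So $\dot u\in D(y)$, and $D(y)=D$ on the whole ball. By Proposition \ref{prop:parallel}, $A_y|_D\equiv0$ for $y$ in the ball, hence for all $y\in V_\zeta$.
\end{proof}

\section{The proof of Theorems \ref{thm:main} and \ref{thm:aut}}\label{sec:proof}

In order to use Proposition \ref{prop:split} we need the vanishing of the remaining components of the curvature along $D_\zeta$. We say that $g$ is \emph{pure} if it has order $k\geq3$ and all its eigenvalues different from $\pm1$ have order exactly $k$. Elements of odd prime order and of order $4$ are pure. For a pure element we put
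$$D_g:=\bigcap_\zeta D_\zeta\subset V_1,$$
where $\zeta$ runs over the primitive $k$-th roots of unity.

\begin{lem}\label{lem:decouple}
Let $g$ have order $k\geq 3$ and let $\zeta$ be a primitive $k$-th root of unity. Then $\Omega(D_\zeta,V_\zeta,V,V)\equiv0$.
\end{lem}

\begin{proof}
Fix $u\in D_\zeta$ and $v\in V_\zeta$. For a $k$-th root of unity $\eta$, let $a(\eta):=\sum_yN_u(v,y)$, where $y$ runs over a unitary basis of $V_\eta$. This is the sum of the squared $L^2$ norms of the forms $\Omega(u,v,\cdot,\cdot)$ and $\Omega(ju,v,\cdot,\cdot)$ on $V_\eta\times V_{(\zeta\eta)^{-1}}$. The symmetry of $\Omega$ gives $a(\eta)=a((\zeta\eta)^{-1})$. Since $A_vu\equiv0$, formula \eqref{eq:polar} gives $a(\eta)=a(\eta^{-1})$. Hence $a(\zeta\eta)=a(\eta)$, so $a$ is constant.

Polarizing the definition of $D_\zeta$ gives $\Omega(D_\zeta,V_1,V_\zeta,V_{\zeta^{-1}})\equiv0$. So $a(1)=0$, and $a$ vanishes identically.
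\end{proof}

\begin{prop}\label{prop:count}
Let $g$ be pure of order $k$. The codimension of $D_g$ in $V_1$ is
\begin{enumerate}
\item at most $\frac{2}{e_k}\,(2n-m(1))$ if $k$ is odd;
\item at most $m(-1)$ if $k=4$;
\item zero if $k$ is even and $k>4$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Proposition \ref{prop:codim}. If $k=4$, then $D_g=D_i$ and $d(i)=m(-1)$. If $k>4$ is even, then $\zeta^{\pm2}$ is not an eigenvalue for primitive $\zeta$, so $d(\zeta)=0$.

Let $k$ be odd. If $u\in D_{\zeta^2}=D_{\zeta^{-2}}$ and $v\in V_\zeta$, then Lemma \ref{lem:decouple} gives $\Omega(u,v,v,V_{\zeta^{-2}})\equiv0$, that is $\Omega_{vv}u\equiv0$. The same holds for $ju$, so $u\in D_\zeta$ by \eqref{eq:diag}. Thus $D_{\zeta^2}\subset D_\zeta$. It follows that $D_\zeta$ depends only on the orbit $O$ of $\zeta$ under squaring and inversion. This orbit has $e_k$ elements, and
$$\codim D_\zeta\leq2\min_{\eta\in O}m(\eta)\leq\frac2{e_k}\sum_{\eta\in O}m(\eta).$$
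Summing over the orbits gives (1).
\end{proof}

\begin{thm}\label{thm:split}
Let $M$ be a connected hyperk\"ahler orbifold, and let $g$ be a pure element of a local group such that $Z_g$ and $Z_{g^2}$ are compact. Then the restricted holonomy group of $M$ preserves a subspace $D'$ with
$$D_g\subset D'\subset\ker(g^2-1)\subsetneq V .$$
In particular $D_g=0$ if the restricted holonomy is irreducible.
\end{thm}

\begin{proof}
Put $V':=\ker(g^2-1)$, $N':=(V')^\perp$ and $\cP':=\cP_{g^2}\supset\cP$. Define
$$D':=\{u\in V'\mid\Omega(u,N',V,V)=0\text{ on }\cP'\}.$$
This is a quaternionic subspace, invariant under the holonomy group of $TM$ along $Z_{g^2}$. Let $u\in D'$ and $t\in(D')^\perp$. On $\cP'$, the function $\Omega(u,t,a,b)$ vanishes by definition if one of $t,a,b$ lies in $N'$. It also vanishes if all three lie in $V'$, because then $\Omega_{ab}$ preserves $D'$. By Proposition \ref{prop:split} applied to $g^2$, the restricted holonomy group of $M$ preserves $D'$.

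It remains to see that $D_g\subset D'$. For $u,u'\in V'$ consider, on $\cP'$,
$$\tau(u,u'):=\sum_{y,a,b}\Omega(u,y,a,b)\,\Omega(u',jy,ja,jb),$$
where $y$ runs over a unitary basis of $N'$, and $a,b$ run over unitary bases of $V$. This is a contraction along three pairs of indices by means of $\sigma$, so it is an equivariant $2$-form. It is $\delta$-closed by \eqref{eq:closed}, and $\tau(u,ju)=\sum|\Omega(u,y,a,b)|^2$ by \eqref{eq:real}.

On the compact Ricci-flat K\"ahler orbifold $Z_{g^2}$, harmonic $(0,2)$-forms are parallel. So $\tau=\tau_0+\delta\gamma$ with $\tau_0$ constant on $\cP'$. Restriction to $\cP$ and $V_1$ commutes with $\delta$. Therefore, for $u\in V_1$,
$$\int_{\cP'}\tau(u,ju)=\tau_0(u,ju)=\int_{\cP}\tau(u,ju).$$
If $u\in D_g$, the right-hand side is zero by Lemma \ref{lem:decouple}. Hence $u\in D'$.
\end{proof}

We use Campana's theorem \cite{Cam} in the following form. A compact K\"ahler orbifold with $c_1=0$ has a Ricci-flat K\"ahler orbifold metric, and a finite quasi-\'etale cover of it is isometric to the product of a flat torus and of orbifolds with simply connected smooth locus and holonomy $\mathrm{SU}$ or $\Sp$. Holomorphic forms are parallel for this metric. So a primitive symplectic variety with quotient singularities is a hyperk\"ahler orbifold, and the non-flat factors have holonomy $\Sp$. If it is irreducible symplectic, there is one such factor and no torus, so the restricted holonomy group is $\Sp(V)$.

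\begin{proof}[Proof of Theorem \ref{thm:main}]
If $g$ has odd prime order $p$ or order $4$, then $D_g=0$ by Theorem \ref{thm:split}. Proposition \ref{prop:count} gives $m(1)\leq\frac2{e_p}(2n-m(1))$ in the first case and $m(1)\leq m(-1)$ in the second. These are (1) and (2), and each implies $m(1)\leq n$. Any element of order at least $3$ has a power of odd prime order or of order $4$, whose fixed space contains its own.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Let $T\subset X$ be an irreducible subvariety of codimension $c<n$ that is fixed pointwise. Let $SH\subset H^*(X,\C)$ be the subalgebra generated by $H^2(X,\C)$. By Verbitsky's theorem (see \cite{Bog}), the Poincar\'e pairing is nondegenerate on $SH$, and $SH^{2i}=\Sym^iH^2(X,\C)$ for $i\leq n$. The orthogonal projection onto $SH$ is $SH$-linear. The projection $t$ of $[T]$ is nonzero, because $T$ has positive volume.

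For $\alpha\in H^2(X,\C)$, the class $f^*\alpha-\alpha$ restricts to zero on $T$. So $(f^*\alpha-\alpha)\,t=0$ in $\Sym^{c+1}H^2(X,\C)$, which forces $f^*\alpha=\alpha$. Thus $f$ is symplectic and is an isometry of a Ricci-flat K\"ahler metric. As $X$ has no nonzero Killing fields, $f$ has finite order. Theorem \ref{thm:main}, applied to $X/\langle f\rangle$ at the image of a point of $T$, shows that this order is $2$.
\end{proof}

\begin{example}\label{ex:kummer}
Let $A$ be an abelian surface with a symplectic group automorphism $\varphi$ of order $k\in\{3,4\}$, and let $n+1=ks$. A union of $s$ free orbits of $\varphi$ has sum zero, so it is a fixed point of the generalized Kummer variety $K_n(A)$. The tangent space there is $2s$ copies of the regular representation of $\Z/k\Z$, minus $T_0A$.

For $k=3$ we get $m(1)=(2n+2)/3$, which equals $n$ when $n=2$. For $k=4$ we get $m(1)=m(-1)=2s$. Finally, the involution of $K_3(A)$ induced by $-1$ has a fixed component of dimension $4>3$ (see \cite{KMO}, \cite{BGMM}).
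\end{example}

\section{Singularities in codimension two and four}\label{sec:ade}

We now apply the previous results at a general point of a component of the singular locus.

\begin{proof}[Proof of Theorem \ref{thm:ade}]
At such a point $V=\C^{2n-2c}\oplus\C^{2c}$, where $\Gamma$ acts trivially on the first summand and freely on $\C^{2c}\setminus\{0\}$. So every $g\in\Gamma$ of order $k\geq3$ is pure, with $m(1)=2n-2c$ and $m(-1)=0$. By Proposition \ref{prop:count}, the codimension of $D_g$ in $V_1$ is zero if $k$ is even. It is an even number not exceeding $4c/e_k$ if $k$ is odd. Notice that $e_3=2$, $e_5=4$, and $e_k>4$ for odd $k\geq7$, since then $4\not\equiv\pm1\pmod k$.

Let $c=1$. Then $D_g=V_1$ if $k\geq4$, and $D_g$ has codimension at most $2$ in $V_1$ if $k=3$. Every finite subgroup of $SL(2,\C)$ of order at least $4$ contains an element of order at least $4$. If $X$ is irreducible symplectic, then $D_g=0$ by Theorem \ref{thm:split}, and (1) follows.

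For (2), consider the de Rham decomposition of $X$. The flat factor, and the sum of the non-flat factors of any given dimension, are parallel subbundles of $TX$. Each nonzero one carries a holomorphic $2$-form. Since $X$ is primitive, it is either flat, or it has no flat factor and all its factors have the same dimension. In the second case the subspaces invariant under the restricted holonomy are the sums of factors. Theorem \ref{thm:split}, applied to an element of order at least $4$, gives such a subspace of codimension $2$. So the factors are surfaces, and Campana's theorem gives the required cover.

For (3), we have $D_g=0$ and $m(1)=2n-4\geq2$. So an element of order $k\geq3$ has odd order, and $2n-4\leq8/e_k$. This leaves $k=3$ with $n\leq4$, and $k=5$ with $n=3$. The only possible involution in $\Gamma$ is $-1\in GL(4,\C)$. If it lies in $\Gamma$, then $\Gamma=\{\pm1\}$, since there are no elements of order $4$, $6$ or $10$. Otherwise $\Gamma$ has odd order and acts freely on a sphere, so its Sylow subgroups are cyclic. Then $|\Gamma|$ divides $15$, and $|\Gamma|=15$ is excluded because a group of that order is cyclic.
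\end{proof}

\begin{remark}
Singularities of type $A_1$ and $A_2$ are resolved by a single blow-up. So for an irreducible symplectic variety of dimension at least four with quotient singularities, the blow-up of the reduced singular locus is a crepant resolution over the complement of a subset of codimension four. This is proved in \cite{BGMM} for quotients by induced automorphisms, and is left open there without that assumption.
\end{remark}

\begin{remark}
Theorem \ref{thm:split} does not require $M$ to be compact, so it also gives information on a projective irreducible symplectic variety $X$ with arbitrary canonical singularities. A singular Ricci-flat K\"ahler metric on $X$ has restricted holonomy $\Sp(n)$ by \cite{GGK}, and it is an orbifold metric on the open set $M$ of points where $X$ has at most quotient singularities by \cite{GuPP}. A component of $\Sing(X)$ contained in $M$ has compact twisted sectors, and the proof above applies to it. Hence, if $\dim X\geq4$, every component of codimension two of type $A_k$ with $k\geq3$, $D_k$ or $E_k$ contains a point that is not a quotient singularity. The same holds for $A_2$ if $\dim X\geq6$.
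\end{remark}

\begin{remark}
Our method says nothing about involutions, since Proposition \ref{prop:rank} needs $\zeta^2\neq1$. In particular, we do not determine in which dimensions the singularity $A_1$ occurs. We also do not know whether the bound $n$ can be improved to $(2n+2)/3$ for elements of order $3$.
\end{remark}

\section{Hilbert schemes of two points on singular surfaces}\label{sec:hilb}

In this last section we prove Theorem \ref{thm:hilb}. It shows in particular that both $A_1$ and $A_2$ occur on irreducible symplectic orbifolds of dimension four. The local equations below can also be extracted from \cite{Yam}.

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
By \cite[Section 7]{GPP}, $\Hilb^2(S)$ is a projective primitive symplectic variety with simply connected smooth locus; the proofs of these two facts do not use quotient singularities. So if it is an orbifold, it is an irreducible symplectic orbifold. Near a subscheme $\{x,x'\}$ with $x$ singular and $x'$ smooth, it is isomorphic to $(S,x)\times\C^2$. By Theorem \ref{thm:ade}(1), $x$ is then of type $A_1$ or $A_2$.

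Conversely, suppose that $S$ has only such singularities. We only need to examine a non-reduced subscheme supported at a singular point, so let $S=\{xy=z^k\}\subset\C^3$ with $k\in\{2,3\}$. The subscheme is determined by a tangent direction at the origin. Use coordinates on $\C^3$ in which this direction is the first axis. The nearby subschemes of $\C^3$ are then the images of $\{t^2-st+p=0\}$ under $t\mapsto(t,a+bt,c+dt)$, and $(a,b,c,d,s,p)$ are local coordinates on $\Hilb^2(\C^3)$. The two equations of $\Hilb^2(S)$ are the coefficients of the equation of $S$ reduced modulo $t^2-st+p$.

If the direction is not on the tangent cone of $S$, these equations have linear parts proportional to $s$ and $p$, and $\Hilb^2(S)$ is smooth.

If the direction is a smooth point of the projectivized tangent cone, then after a change of coordinates preserving the equation of $S$ it is the $x$-axis. Modulo $t^2-st+p$ we can write $(c+dt)^k=c^k+t(\alpha+\beta t)$, where $\alpha,\beta$ are polynomials in $c,d,s,p$ vanishing at the origin. The equations are
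$$a=\alpha-(b-\beta)s,\qquad c^k=-(b-\beta)p .$$
They define $A_{k-1}\times\C^2$.

In the remaining case $k=3$ and the direction is the $z$-axis. Reducing $(a+bt)(c+dt)-t^3$ and setting $u:=s-bd$, we obtain the equations $p=su-ad-bc$ and $ac+up=0$. Eliminating $p$ gives
$$(a-ub)(c-ud)+u^3=0,$$
which defines $A_2\times\C^2$.
\end{proof}

\begin{remark}\label{rem:b2}
In \cite{GPP}, Hilbert squares are used to realize all the values $4\leq b_2\leq23$ by four-dimensional irreducible symplectic orbifolds, through the formula $b_2=23-r$, where $r$ is the rank of the ADE configuration. With the restriction imposed by Theorem \ref{thm:hilb}, that argument still gives $8\leq b_2\leq23$. Indeed, the lattices $A_2^{\oplus a}\oplus A_1^{\oplus b}$ with $a,b\leq5$ have all ranks $r\leq15$, and their discriminant groups have length at most $5\leq21-r$. So they embed primitively in the K3 lattice, and by the criteria of \cite{GPP} they occur on projective simple symplectic surfaces. The values $4\leq b_2\leq7$ are realized by other constructions (see \cite{Men}, \cite{BGMM}).
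\end{remark}

\end{document}
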